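\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{precise}{Theorem \ref{thm:main} (precise version)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\CRT}{\mathrm{CRT}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\sv}{\mathsf v}

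\begin{document}
\title[Triangulations of polygons for all perimeters and areas]{Scaling limits of triangulations of polygons\\ for all perimeters and areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scaling limit of a uniform triangulation of the $p$-gon with $n$ inner vertices, of type I, II or III, in every regime where $n+p\to\infty$. The limit is the Brownian sphere if $p^2\ll n$, a Brownian disk of unit area if $p^2\asymp n$, and the Brownian continuum random tree if $p^2\gg n$. In the last regime distances are of order $\sqrt p$, with a constant which depends on $n/p$ and which we compute. This extends the theorem of Albenque, Holden and Sun on the critical Boltzmann law. The proof combines a surgery estimate for the Poulalhon--Schaeffer bijection, a law of large numbers for distances that is uniform up to criticality, and an exact computation.
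\end{abstract}
\maketitle

\section{Introduction}

Large random planar maps, viewed as metric spaces, have universal limits. Without a boundary the limit is the \emph{Brownian sphere}, or Brownian map. This was shown by Le Gall \cite{LG} and Miermont \cite{Mie} for quadrangulations, by Le Gall \cite{LG} for triangulations, and by Addario-Berry and Albenque \cite{ABA} for simple triangulations. A map with a boundary has two size parameters, its perimeter $p$ and its area $n$. For quadrangulations whose boundary may touch itself, all regimes are understood. Bettinelli \cite{Bet} obtained the Brownian sphere when $p\ll\sqrt n$ and Aldous's \emph{continuum random tree} (CRT) \cite{Ald} when $p\gg\sqrt n$. Bettinelli and Miermont \cite{BM} obtained the \emph{Brownian disk} when $p\asymp\sqrt n$.

Less is known when the boundary must be a simple curve. Convergence to the Brownian disk of random area was proved under the critical Boltzmann law by Gwynne and Miller \cite{GM19} for quadrangulations, and by Albenque, Holden and Sun \cite{AHS} for triangulations. Bettinelli, Curien, Fredes and Sep\'ulveda \cite{BCFS} treated quadrangulations of fixed area with $p\asymp\sqrt n$. For longer simple boundaries, Bouttier and Guitter \cite{BG} computed the distance from a typical vertex to the boundary of a quadrangulation, but did not find a compact formula for distances between boundary vertices. Triangulations of a polygon with no inner vertex converge to the CRT, by work of Curien, Haas and Kortchemski \cite{CHK}. We know of no scaling limit theorem for the range between this case and the Brownian disk.

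Here we find the limit for triangulations of polygons with no restriction on the perimeter or the area.

\subsection{Main results}
A \emph{triangulation of the $p$-gon} is a rooted planar map whose root face is bounded by a simple cycle of length $p$ and whose other faces have degree $3$. It has \emph{type I} if loops and multiple edges are permitted, \emph{type II} if only multiple edges are permitted, and \emph{type III}, or is \emph{simple}, if neither is. A vertex is \emph{inner} if it is not on the root face. Let $\Delta_i(p,n)$ be the set of type $i$ triangulations of the $p$-gon with $n$ inner vertices. (In \cite{AHS} the second parameter counts all vertices.) Put
\[
\alpha_\I=4,\qquad \alpha_\II=2,\qquad \alpha_\III=1,
\]
and, for $x\in[0,1]$,
\begin{equation}\label{eq:kappa}
\kappa(x)=\sum_{r\ge1}\frac1{P_r(x)P_{r+1}(x)},\qquad\text{where}\qquad P_r(x)=\sum_{j\ge0}\binom r{2j+1}x^j .
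\end{equation}
Since $r=P_r(0)\le P_r(x)\le P_r(1)=2^{r-1}$, the function $\kappa$ is continuous. It decreases strictly from $\kappa(0)=1$ to $\kappa(1)=2/3$.

\begin{theorem}\label{thm:main}
Fix $i\in\{\I,\II,\III\}$. Let $(p,n)$ run through a sequence with $p\ge3$, $n\ge0$ and $n+p\to\infty$. Let $M$ be uniform in $\Delta_i(p,n)$ and put $\nu=n/\alpha_i$.
\begin{enumerate}
\item[(a)] Suppose that $p/\sqrt{3\nu}\to L\in[0,\infty)$. Then $M$, with distances divided by $(4\nu/3)^{1/4}$, converges in law to the Brownian sphere if $L=0$, and to the Brownian disk of area $1$ and perimeter $L$ if $L>0$.
\item[(b)] Suppose that $p^2/n\to\infty$, where $p^2/0=\infty$. Then $M$, with distances divided by
\[
\kappa\Big(\frac p{p+2\nu}\Big)\sqrt{2p},
\]
converges in law to the CRT coded by a normalized Brownian excursion.
\end{enumerate}
The convergence holds in the Gromov--Hausdorff--Prokhorov--uniform (GHPU) topology, with the uniform probability measure on vertices and the boundary curve.
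\end{theorem}

The topology and the limits are defined in Section~\ref{sec:pre}. Every sequence $(p,n)$ has a subsequence covered by (a) or (b), so the classification is complete. The scale in (b) is asymptotic to $\sqrt{2p}$ when $p\ll n\ll p^2$. When $n\ll p$ it is asymptotic to $\frac{2\sqrt2}3\sqrt p$, which agrees with \cite{CHK} for $n=0$. When $n\asymp p$ it depends on the density of inner vertices.

We first work with type III, using the bijection of Poulalhon and Schaeffer \cite{PS} in the labelled form of \cite{ABA,AHS}. Section~\ref{sec:bij} bounds the effect on distances of replacing a part of the encoding. Together with the estimates of Section~\ref{sec:trees}, this reduces (a) to the theorems of \cite{ABA} and \cite{AHS}.

Part (b) is the main new point, and it uses neither of these theorems. The labels of the bijection no longer approximate distances, since they would give the constant $1$ in place of $\kappa$. In Section~\ref{sec:long} we show that distances are nevertheless proportional to the tree metric coded by the labels. The factor is the time constant of an almost additive process, and the error bounds are uniform in $n/p$. In Section~\ref{sec:const} we compute this constant by counting type I triangulations. Section~\ref{sec:core} reduces types I and II to type III, and Section~\ref{sec:III} concludes.

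\subsection{Boltzmann triangulations}
A \emph{Boltzmann triangulation} of the $p$-gon with weight $t$ is sampled with probability proportional to $t^n$. The admissible weights for type $i$ are the numbers $t_i(A)$ with $0<A\le 1/4$, where
\begin{equation}\label{eq:t}
t_\I(A)=\frac A{(1+8A)^{3/2}},\qquad t_\II(A)=\frac A{(1+2A)^3},\qquad t_\III(A)=A(1-A)^3 .
\end{equation}
The critical weight $\rho_i=t_i(1/4)$ is the subject of \cite{AHS}. Theorem~\ref{thm:main} covers all the others.

\begin{corollary}\label{cor:bol}
Fix $0<A<1/4$. A type $i$ Boltzmann triangulation of the $p$-gon with weight $t_i(A)$, with distances divided by $\kappa(1-4A)\sqrt{2p}$, converges in law to the CRT in the GHPU topology as $p\to\infty$.
\end{corollary}

\subsection{Relation to earlier methods}
In the disk regime we remove a conditioning by resampling a small part of the map. This is the principle of \cite{BCFS}, and trees are resampled in \cite[Section~8.2]{AHS} to compare two perimeters. Fleurat \cite{Fle} and Stufler \cite{Stu} give other ways of passing from a random size to a fixed one. The comparison of a map with its core follows the scheme of Addario-Berry and Wen \cite{ABW} and of \cite[Section~7]{AHS}. Section~\ref{sec:const} adapts Krikun's layer decomposition \cite{Kri05} to layers that end on the boundary. The explicit iteration behind that decomposition has been used for other two-point functions in \cite{Gui,CM}.

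\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
The letters $C,c$ denote positive constants which may change from line to line. They are universal unless they carry a subscript, and so are the constants in $O(\cdot)$ and $\asymp$. We write $o_\P$ and $O_\P$ for estimates in probability. The number of inner vertices of $M$ is $|M|$. Given $A\in(0,1/4]$, we always write
\[
\delta=\sqrt{1-4A}.
\]
We also allow $p=1$ for type I, and $p=2$ for types I and II. A single edge counts as the \emph{trivial} triangulation of the $2$-gon.

\subsection{Enumeration}
The following formulas are due to Krikun \cite{Kri07}, Mullin \cite{Mul} and Brown \cite{Bro}, respectively:
\begin{align*}
|\Delta_\I(p,n)|&=4^{n-1}\frac{p\,(2p)!\,(2p+3n-5)!!}{(p!)^2\,n!\,(2p+n-1)!!}\qquad((p,n)\ne(1,0)),\\
|\Delta_\II(p,n)|&=\frac{2^{n+1}(2p-3)!\,(2p+3n-4)!}{((p-2)!)^2\,n!\,(2p+2n-2)!},\\
|\Delta_\III(p,n)|&=\frac{2\,(2p-3)!\,(2p+4n-5)!}{(p-1)!\,(p-3)!\,n!\,(2p+3n-3)!}.
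\end{align*}
Fix $i$ and put $Z_{p,n}=|\Delta_i(p,n)|\rho_i^n$. For each fixed $p$,
\begin{equation}\label{eq:fixedp}
Z_{p,n}\sim C_p\,n^{-5/2}\qquad(n\to\infty).
\end{equation}
We also need estimates that are uniform in $p$. Define
\[
A_p(x)=\frac x{4x+2\alpha_ip},\qquad \Psi_p(n)=\int_0^n\log\frac{\rho_i}{t_i(A_p(x))}\,dx .
\]

\begin{lemma}\label{lem:count}
There are numbers $c_p>0$ such that, for all $p\ge3$ and $n\ge0$,
\begin{equation}\label{eq:stirling}
Z_{p,n}\asymp c_p\,(n+p)^{-2}(n+1)^{-1/2}e^{\Psi_p(n)} .
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] if $k\le n$, and either $k\ge n/2$ or $n\le p^2$, then $Z_{p,k}\le CZ_{p,n}$;
\item[(ii)] if $n\ge p^2$, then $\sum_{k\le n/2}(k+p)Z_{p,k}\le Cp^{-1}n^{5/2}Z_{p,n}$;
\item[(iii)] if $n\ge1$, the Boltzmann triangulation of the $p$-gon with weight $t_i(A_p(n))$ has exactly $n$ inner vertices with probability at least $c(n+p)^{-5/2}$.
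\end{enumerate}
\end{lemma}

\begin{proof}
The three formulas give $|\Delta_i(p,n)|\asymp c_p(n+p)^{-2}\theta^n\binom Nn$, where $(\theta,N)$ equals $(8,p+3n/2)$, $(2,2p+3n)$ and $(1,2p+4n)$ respectively. By Stirling's formula, $\binom Nn\asymp(n+1)^{-1/2}N^Nn^{-n}(N-n)^{n-N}$. In each case the derivative in $n$ of $\log(\theta^nN^Nn^{-n}(N-n)^{n-N})$ is $-\log t_i(A_p(n))$. This proves \eqref{eq:stirling}.

We have $(\log t_i)'(A)\ge1-4A$, so $\log(\rho_i/t_i(A))\ge c(1-4A)^2$. Hence
\[
\Psi_p(n)-\Psi_p(k)\ge\frac{c\,p^2(n-k)}{(k+p)(n+p)}\qquad(k\le n).
\]
This gives (i) for $k\ge n/2$. For $k\le n/2$ it bounds $Z_{p,k}/Z_{p,n}$ by $C(n+1)^{1/2}e^{-cn}$ if $n\le p$, and by
\[
C\Big(\frac n{k+p}\Big)^{5/2}e^{-cp^2/(k+p)}
\]
if $n\ge p$. (When $k<p$, the exponential absorbs the difference between $(k+1)^{-1/2}$ and $(k+p)^{-1/2}$.) The rest of (i) follows, and so does (ii) by summation.

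With weight $t$, the probability of $k$ inner vertices is proportional to $Z_{p,k}(t/\rho_i)^k$. For $t=t_i(A_p(n))$, the concave function $\Psi_p(k)+k\log(t/\rho_i)$ is maximal at $k=n$. Since $\sum_k(k+p)^{-2}(k+1)^{-1/2}\le C$, this proves (iii).
\end{proof}

\subsection{Simple cores}\label{sub:cores}
Let $M$ be a triangulation of the $p$-gon of type $i\in\{\I,\II\}$, with $p\ge3$. Two edges joining the same two distinct vertices enclose a triangulation of the $2$-gon on the side away from the root face. The maximal such regions have disjoint interiors. They contain every loop, since the triangle just outside an outermost loop has two parallel sides. Collapsing each of them to an edge gives a simple triangulation $S$, the \emph{simple core} of $M$.

Conversely, $M$ is obtained from $S$ by replacing each of its $3|S|+2p-3$ edges $e$ with an arbitrary, possibly trivial, type $i$ triangulation $M_e$ of the $2$-gon. We call $M_e$ a \emph{piece}. This classical bijection is described for type II in \cite[Section~7.1]{AHS}. The maps $M$ and $S$ have the same boundary vertices, and the inclusion of the vertices of $S$ in $M$ is an isometry.

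With weight $t_i(A)$ per inner vertex, the total weight of the pieces is
\[
B_\I=(1-A)\sqrt{1+8A},\qquad B_\II=(1-A)(1+2A);
\]
see \cite{Bud} and \cite[Section~2]{AS}. In both cases $t_iB_i^3=t_\III$. So if $M$ is Boltzmann with weight $t_i(A)$, then $S$ is Boltzmann with weight $t_\III(A)$. Given $S$, the pieces are i.i.d.\ Boltzmann, with
\begin{equation}\label{eq:mean}
\E|M_e|=\frac{d\log B_i}{d\log t_i}=(\alpha_i-1)\frac A{1-A},\qquad \P(|M_e|=j)\le Cj^{-5/2}.
\end{equation}

\subsection{GHPU topology}
We consider compact metric spaces equipped with a probability measure and a continuous curve indexed by $[0,1]$. The GHPU distance of \cite{GM17} between two such spaces is the infimum, over isometric embeddings into a common space, of the sum of the Hausdorff, Prokhorov and uniform distances between the spaces, the measures and the curves.

We use the usual bound by correspondences, as in \cite[Section~6]{Mie09}. Suppose that a correspondence has distortion at most $\eps$, pairs the two curves at equal times, and has mass at least $1-\eps$ under some coupling of the measures. Then the GHPU distance is at most $3\eps$. We write $\dist$ for the bounded Lipschitz distance between laws of such spaces.

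For a triangulation $M$ and $a>0$, let $a\cdot M$ be the metric graph with edges of length $a$. It carries the uniform probability measure $\mu$ on vertices, and the curve which goes once around the boundary from the root vertex at constant speed. For a continuous space, $a\cdot X$ means that distances are multiplied by $a$. In estimates we only consider vertices, which changes unscaled distances by $O(1)$.

\subsection{Brownian limits}\label{sub:limits}
For $L>0$, let $\BD_L$ be the Brownian disk of area $1$ and perimeter $L$ from \cite{BM}, with its area measure and its boundary curve parametrized by $[0,1]$. Let $\BD_0$ be the Brownian sphere, with its area measure and a constant curve at a point sampled from that measure. We use three known facts.

\begin{enumerate}
\item[(F1)] \cite[Theorem~1.1]{ABA}. If $M$ is uniform in $\Delta_\III(3,n)$, then $(3/(4n))^{1/4}\cdot M$ converges in law to the Brownian sphere in the Gromov--Hausdorff--Prokhorov topology.
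\item[(F2)] \cite[Theorem~1.1]{AHS}. If $M$ is a critical Boltzmann triangulation of the $p$-gon of type III, then $\big(3|M|/p^2,\sqrt{3/(2p)}\cdot M\big)$ converges in law to $(\mathcal A,X)$. Here $\mathcal A$ has a positive density on $(0,\infty)$ and, given $\mathcal A=a$, the space $X$ has the law of $a^{1/4}\cdot\BD_{a^{-1/2}}$. This description of the free Brownian disk is from \cite{BM}.
\item[(F3)] The law of $\BD_L$ is continuous in $L\in(0,\infty)$. This follows by a diagonal argument from \cite[Theorem~4.1]{GM17}, which gives GHPU convergence to $\BD_L$ of uniform quadrangulations with $n$ faces along every sequence of half-perimeters asymptotic to $L\sqrt{2n}$.
\end{enumerate}

For a continuous $1$-periodic function $f$ and $s\le s'\le s+1$, put
\[
d_f(s,s')=f(s)+f(s')-2\max\Big\{\min_{[s,s']}f,\ \min_{[s',s+1]}f\Big\}.
\]
This is a pseudo-metric on $\R/\Z$. Equip the quotient space with the projection of $[0,1]$ as its curve and with the image of Lebesgue measure. When $f$ is a normalized Brownian excursion, we denote the result by $\CRT$. A standard Brownian bridge $\bb$ gives the same law, by Vervaat's transform \cite{Ver} and re-rooting invariance \cite{DLG}. In particular $\int_0^1\E\,d_\bb(0,s)\,ds$ equals the mean area under the excursion, which is $\sqrt{\pi/8}$.

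\begin{precise}
In case \textup{(a)}, $(3/(4\nu))^{1/4}\cdot M\to\BD_L$. In case \textup{(b)}, $\big(\kappa(p/(p+2\nu))\sqrt{2p}\big)^{-1}\cdot M\to\CRT$. Both limits hold in law for the GHPU distance.
\end{precise}

\section{Surgery in the Poulalhon--Schaeffer bijection}\label{sec:bij}

\subsection{Blossoming trees and words}
A \emph{blossoming tree} is a plane tree in which every vertex except the root carries two stems, that is, dangling half-edges. Its size $|T|$ is the number of non-root vertices. We label its corners by walking around it. The first corner has label $0$, and the label decreases by $1$ along each side of an edge and increases by $1$ across each stem.

If a vertex is entered from a corner labelled $x$, its stems split its corners into three sectors labelled $x-1$, $x$ and $x+1$. Each sector holds a blossoming tree, and the walk returns to the parent with label $x$. In particular all corners of the root have label $0$. Let $\|T\|$ be the largest absolute value of a label.

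A \emph{word} is a finite sequence whose terms are blossoming trees or \emph{steps} $\pm1$. Its \emph{increment} is the sum of its steps, and it is \emph{closed} if the increment is $-3$. Given a closed word $w$, draw a cycle with one edge for each step $-1$ and go around it reading $w$. A tree is grafted by its root on the current vertex, a step $+1$ attaches a stem to that vertex, and a step $-1$ moves to the next vertex.

The contour of this forest has some number $N$ of corners, which we index periodically by $\Z$. Let $v(c)$ be the vertex of the corner $c$. The labelling rule above defines $\lambda:\Z\to\Z$ with
\[
\lambda(0)=0,\qquad|\lambda(c+1)-\lambda(c)|=1,\qquad\lambda(c+N)=\lambda(c)-3 .
\]
The \emph{successor} $s(c)$ is the first corner after $c$ with label $\lambda(c)-1$. Note that $s(c)<c+N$. Let $M(w)$ be the graph on the vertices of the forest in which $v(c)$ is joined to $v(s(c))$ for every $c$. A cyclic shift of $w$ does not change this graph. We write $d$ for its metric, and $d(c,c')$ for $d(v(c),v(c'))$.

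\begin{theorem}[Poulalhon--Schaeffer \cite{PS}]\label{thm:PS}
Let $p\ge3$ and $m=2p-3$. The closed words
\begin{equation}\label{eq:word}
w=(T_1,X_1,\dots,T_m,X_m)\qquad\text{with }X_m=-1
\end{equation}
and $\sum_j|T_j|=n$ are in bijection with the pairs formed by an element of $\Delta_\III(p,n)$ and one of its $2n+p-2$ inner faces. The graph of the triangulation is $M(w)$, its boundary is the cycle, and its root vertex is $v(0)$.
\end{theorem}

The description by successors is that of \cite[Section~3.3]{AHS}, whose two kinds of successor become one with periodic labels. For a word \eqref{eq:word} we call $(T_j,X_j)$ the $j$-th \emph{letter}, and we set
\[
S_j=X_1+\dots+X_j,\qquad\Sigma_j=|T_1|+\dots+|T_j|.
\]
Let $\sv_j$ be the boundary vertex reached after $j$ letters. The tree $T_{j+1}$ is grafted on $\sv_j$ at label $S_j$.

The edges of $M(w)$ are those of the forest, together with one edge for each stem. Assign each tree edge to its child endpoint, each stem to its vertex, and each boundary edge to its starting vertex. Every inner vertex then receives three edges, and the step $X_j$ gives one edge to $\sv_{j-1}$. Let $\mu^{\mathrm e}$ be the law of the vertex assigned to a uniform edge.

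\subsection{Labels and distances}
The first lemma is the standard bound by merging paths; compare \cite[Section~5.2]{AHS}.

\begin{lemma}\label{lem:upper}
For $c\le c'$ we have $d(c,c')\le\lambda(c)+\lambda(c')-2\min_{[c,c']}\lambda+2$.
\end{lemma}
\begin{proof}
The chains of successors from $c$ and from $c'$ both reach the first corner after $c'$ with label $\min_{[c,c']}\lambda-1$. Each step of a chain lowers the label by $1$.
\end{proof}

Suppose that, up to a cyclic shift, $w$ is the concatenation $uu'$ of two words. Then $u$ occupies an interval of corners $[a,b]$, and $u'$ occupies $[b,a+N]$. Define the \emph{depth} of $u$, which depends only on $u$, by
\[
r(u)=1+\max\{\lambda(a),\lambda(b)\}-\min_{[a,b]}\lambda .
\]

\begin{lemma}\label{lem:surgery}
\begin{enumerate}
\item[(i)] For $c\in[a,b]$ and $c'\in[b,a+N]$, we have $d(c,c')=d(c,b)+d(b,c')+O(r(u))$.
\item[(ii)] Replacing $u'$ by a word with the same increment changes the distances between corners of $u$ by $O(r(u))$.
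\item[(iii)] Replacing $u$ by a word $\tilde u$ with the same increment changes the distances between corners of $u'$ by $O(r(u)+r(\tilde u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only vertices with corners in both $u$ and $u'$ are $v(a)$ and $v(b)$.

Call $c\in[a,b]$ a \emph{gate} if $\lambda(c)=\min_{[a,c]}\lambda$ or $\lambda(c)=\min_{[c,b]}\lambda$, and let $W$ be the set of vertices of gates. It contains $v(a)$ and $v(b)$. By Lemma~\ref{lem:upper}, it lies within distance $2r(u)$ of $v(b)$, whatever $u'$ is. If $c\in[a,b]$ is not a gate, then $s(c)$ and every $e$ with $s(e)=c$ belong to $[a,b]$. So the edges at a vertex of $u$ outside $W$ are determined by $u$ and lead to vertices of $u$. In particular every path from $u$ to $u'$ meets $W$, which gives (i).

For (ii), take a geodesic between two vertices of $u$ in one of the two graphs. If it avoids $W$, it is also a path of the other graph. Otherwise its parts before the first visit and after the last visit to $W$ are paths of the other graph, where they can be joined in $4r(u)$ steps.

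For (iii), put $r=r(u)+r(\tilde u)$. All labels of $u$ and of $\tilde u$ exceed $\max\{\lambda(a),\lambda(b)\}-r$. Now call $c\in[b,a+N]$ a gate if
\[
\lambda(c)=\min_{[b,c]}\lambda\ge\lambda(b)-r\qquad\text{or}\qquad\lambda(c)=\min_{[c,a+N]}\lambda\ge\lambda(a+N)-r .
\]
By Lemma~\ref{lem:upper}, the gates lie within distance $O(r)$ of $b$ in both graphs. Let $c$ be a corner of $u'$ which is not a gate.

If $s(c)>a+N$, then $\lambda(c)=\min_{[c,a+N]}\lambda$, so $\lambda(c)<\lambda(a+N)-r$. The edge from $c$ therefore passes over the next copy of $u$, or of $\tilde u$, and ends at the same corner of $u'$ in both words.

If $c=s(e)$ with $e<b$, then $\lambda(c)=\min_{[b,c]}\lambda$, so $\lambda(e)\le\lambda(b)-r$. Hence $e$ lies in the previous copy of $u'$, and its edge passes over $u$, or $\tilde u$, and ends at $c$ in both words.

Thus the edges at $c$ are the same in both graphs, and the argument for (ii) applies.
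\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:surgery}(iii) have the following consequence.

\begin{corollary}\label{cor:swap}
Let $uu'$ and $\tilde uu'$ be closed words, and suppose that the labels oscillate by at most $r$ on each of $u$ and $\tilde u$. Pair the vertices of $M(uu')$ and $M(\tilde uu')$ that carry the same corner of $u'$, and pair every vertex of $u$ with every vertex of $\tilde u$. This correspondence has distortion $O(r+1)$.
\end{corollary}

\section{Labels and sizes of random blossoming trees}\label{sec:trees}

Decomposing at the first child of the root shows that $R=\sum_Tt^{|T|}$ satisfies $R=1+tR^4$. For $t=t_\III(A)$ this gives $R=1/(1-A)$. Let $\Q_A$ be the law which gives probability $t^{|T|}/R$ to the tree $T$. We use the same symbol for a sequence of i.i.d.\ letters whose trees have this law and whose steps are independent and uniform. For $A<1/4$, differentiation gives
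\begin{equation}\label{eq:moments}
\E|T|=A\delta^{-2},\qquad\operatorname{Var}|T|=A(1-A)\delta^{-6}.
\end{equation}
Lagrange inversion gives $[t^k]R^m=\frac m{4k+m}\binom{4k+m}k$, that is,
\begin{equation}\label{eq:size}
\Q_A(\Sigma_m=k)=\frac m{4k+m}\,\P\big(\Bin(4k+m,A)=k\big).
\end{equation}
By Theorem~\ref{thm:PS}, a uniform element of $\Delta_\III(p,n)$ is coded as follows. The steps are uniform subject to $S_m=-3$ and $X_m=-1$. The trees are independent of the steps and have law $\Q_A(\,\cdot\mid\Sigma_m=n)$, which does not depend on $A$.

\subsection{The largest label}
\begin{lemma}\label{lem:tail}
For all $A\in(0,1/4]$ and $x\ge1$, we have $\Q_A(\|T\|\ge x)\le Cx^{-2}e^{-\delta x}$.
\end{lemma}
\begin{proof}
We may take $x$ to be an integer and, by continuity, $A<1/4$. Let $R_x$ be the generating function of the trees whose labels all exceed $-x$. Then $R_0=0$ and $R_x=1+tR_{x-1}R_x^2R_{x+1}$ for $x\ge1$, and this system determines the power series $R_x$. Let $q=(1-\delta)/(1+\delta)$, so that $A=q/(1+q)^2$. Substitution shows that the solution is
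\[
R_x=R\,\frac{(1-q^x)(1-q^{x+2})}{(1-q^{x+1})^2},
\]
a form familiar from \cite{BDG}. Both sides are analytic for $0<t<\rho_\III$, so the identity holds there. The probability that some label is at most $-x$ is therefore
\[
1-\frac{R_x}R=\Big(\sum_{j=0}^xq^{j-x/2}\Big)^{-2}\le16x^{-2}q^{x/2}\le16x^{-2}e^{-\delta x}.
\]
Here we kept the terms with $j\le x/4$ and used $q\le e^{-2\delta}$. Reflecting the tree changes the sign of all labels, which gives the other tail.
\end{proof}

\subsection{Conditioning on the total size}
\begin{definition}\label{def:reg}
Let $m\to\infty$, and let $A\in(0,1/4)$ depend on $m$. A sequence of random words \eqref{eq:word} is \emph{$A$-regular} if:
\begin{itemize}
\item $\delta^2m\to\infty$;
\item the steps are uniform subject to $S_m=-3$ and $X_m=-1$, and are independent of the trees;
\item for each $\eps>0$, any given set of at most $(1-\eps)m$ trees has a joint law with density at most $C_\eps$ with respect to $\Q_A$, where $C_\eps$ does not depend on $m$.
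\end{itemize}
\end{definition}
By the local limit theorem for the simple random walk, the density bound then holds for letters as well as for trees.

\begin{lemma}\label{lem:reg}
Suppose that $p\to\infty$ and $p^2/n\to\infty$. Put $\bar n=\max\{n,1\}$ and $A=\bar n/(4\bar n+m)$. The words coding uniform elements of $\Delta_\III(p,n)$ are $A$-regular.
\end{lemma}
\begin{proof}
We have $\delta^2=m/(4\bar n+m)$, so $\delta^2m\to\infty$. It remains to prove that
\[
\Q_A(\Sigma_l=k)\le C_\eps\,\Q_A(\Sigma_m=n)\qquad\text{for all }k\ge0\text{ and }\eps m\le l\le m .
\]
If $n=0$, then $\Q_A(\Sigma_m=0)=(1-A)^m\ge c$. So let $1\le n\le m^2$, which implies $\delta^4n\ge1/25$. By \eqref{eq:size}, $\Q_A(\Sigma_m=n)\ge c\,\delta^2n^{-1/2}$.

Put $V=(4k+l)A$. Then $l/(4k+l)\le n\delta^2/V$ and $V-k=\delta^2(nl/m-k)$. Stirling's formula and \eqref{eq:size} give
\[
\Q_A(\Sigma_l=k)\le Cn\delta^2\,V^{-3/2}\exp\big(-c(V-k)_+^2/V\big).
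\]
If $k\ge\eps n/2$, then $V\ge\eps n/2$ and the claim follows. Otherwise $V-k\ge\eps\delta^2n/2$. Maximizing over $V>0$ then bounds $V^{-3/2}\exp(-c(V-k)^2/V)$ by $C(\eps^2\delta^4n^2)^{-3/2}\le C_\eps n^{-3/2}$.
\end{proof}

\section{Distances along a long boundary}\label{sec:long}

\subsection{An almost additive process}
Fix $A\in(0,1/4)$ and take a bi-infinite sequence of letters with law $\Q_A$. Let $(S_j)_{j\in\Z}$ be the walk with $S_0=0$ and $S_j-S_{j-1}=X_j$. For an integer $h\ge0$, set
\[
\sigma_h=\max\{j\le0:S_j=-h\},\qquad\tau_h=\min\{j\ge0:S_j=-h\}.
\]
For $h\le h'$, let $u_{h,h'}$ be the word formed by the letters with indices in $(\sigma_{h'},\sigma_h]$, followed by those with indices in $(\tau_h,\tau_{h'}]$. Mark the junction between the two parts. This word has increment $0$. By the strong Markov property it has the law of $u_{0,h'-h}$, and the words belonging to non-overlapping intervals $[h,h']$ are independent.

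Let $Y_{h,h'}$ be the distance in $M(u_{h,h'},-1,-1,-1)$ from the junction to the last corner of $u_{h,h'}$. Put $r_h=r(u_{0,h})$.

\begin{lemma}\label{lem:LLN}
There is a number $\gamma(A)\in[0,1]$ such that, for all integers $h\ge0$ and $k\ge1$,
\[
\E\,r_h^2\le C\delta^{-2},\qquad\E\,|Y_{0,h}-\gamma(A)h|\le C\Big(\frac k\delta+\frac h{\sqrt k}\Big).
\]
The constant $C$ does not depend on $A$.
\end{lemma}
\begin{proof}
A simple random walk killed at $0$ visits $x\ge1$ at most $2x$ times on average. So the mean number of trees of $u_{0,h}$ grafted at label $x-h$ is at most $4x+1$, for every $x\ge0$. The trees are independent of the walk, and Lemma~\ref{lem:tail} gives, for integers $y\ge1$,
\[
\P(r_h>y)\le C\sum_{x\ge0}(4x+1)(x+y)^{-2}e^{-\delta(x+y)}\le\frac{Ce^{-\delta y}}{\delta y}.
\]
This proves the first bound. By Lemma~\ref{lem:upper}, $Y_{0,h}\le h+2r_h$.

Apply Lemma~\ref{lem:surgery} in $M(u_{0,h'},-1,-1,-1)$ with $u=u_{0,h}$. Part (i) splits $Y_{0,h'}$ at the last corner of $u$. Part (ii) compares the first term with $Y_{0,h}$. Part (iii), with $\tilde u$ empty, compares the second term with $Y_{h,h'}$. We obtain
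\begin{equation}\label{eq:add}
Y_{0,h'}=Y_{0,h}+Y_{h,h'}+O(r_h).
\end{equation}
Thus $h\mapsto\E Y_{0,h}$ is additive up to an error $C/\delta$. By Fekete's lemma, applied to $\E Y_{0,h}\pm C/\delta$, there is $\gamma(A)\in[0,1]$ with $|\E Y_{0,h}-\gamma(A)h|\le C/\delta$ for all $h$.

Let $h_j=\lfloor jh/k\rfloor$. By \eqref{eq:add}, $Y_{0,h}$ differs from $\sum_{j=1}^kY_{h_{j-1},h_j}$ by at most $Ck/\delta$ in $L^1$. This sum has mean $\gamma(A)h+O(k/\delta)$. Its terms are independent, so its variance is at most $Ck(h/k+1/\delta)^2$.
\end{proof}

\subsection{Convergence of the boundary metric}
\begin{proposition}\label{prop:tree}
Consider $A$-regular words such that $\gamma(A)\to\gamma$. Then $\max_j\|T_j\|=o_\P(\sqrt m)$, and
\[
m^{-1/2}\,d(\sv_{\lfloor ms\rfloor},\sv_{\lfloor ms'\rfloor})\longrightarrow\gamma\,d_\bb(s,s')
\]
in law, for uniform convergence in $(s,s')\in[0,1]^2$.
\end{proposition}
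\begin{proof}
By regularity and Lemma~\ref{lem:tail}, the probability that some $\|T_j\|$ exceeds $\eps\sqrt m$ is at most a constant times $\eps^{-2}e^{-\eps\delta\sqrt m}$, which tends to $0$.

Extend the word periodically, so that $S_{j+m}=S_j-3$. The rescaled walk $m^{-1/2}S_{\lfloor ms\rfloor}$ converges in law to a periodically extended Brownian bridge $\bb$. For $j\le j'\le j+m$, Lemma~\ref{lem:upper} gives
\begin{equation}\label{eq:up}
d(\sv_j,\sv_{j'})\le S_j+S_{j'}-2\max\Big\{\min_{[j,j']}S,\min_{[j',j+m]}S\Big\}+2\max_l\|T_l\|+2 .
\end{equation}
By the triangle inequality, the rescaled distances are therefore tight, with continuous limits. Let $(\bb,D)$ be a joint subsequential limit of the walk and the distances, and assume by Skorokhod's theorem that the convergence is almost sure. Then $D$ is a continuous pseudo-metric on $\R/\Z$ with $D\le d_\bb$. We must show that $D=\gamma d_\bb$.

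Fix rationals $s$ and $x>0$. On the event $\{\bb_s-x>\min\bb\}$, let $\sigma<s<\tau$ be the times nearest to $s$ on either side at which $\bb$ equals $\bb_s-x$. Note that $\tau-\sigma<1$. We claim that almost surely on this event,
\begin{equation}\label{eq:claim}
D(s,s')=\gamma x+D(\tau,s')\qquad\text{for all }s'\notin[\sigma,\tau]+\Z .
\end{equation}

Put $j=\lfloor ms\rfloor$ and $h=\lfloor x\sqrt m\rfloor$. Let $u$, $Y$ and $r$ be the variables $u_{0,h}$, $Y_{0,h}$ and $r_h$ built from our word with origin $j$. Almost surely $\bb_s-x$ is not the value of a local minimum of $\bb$. Hence the endpoints of $u$, divided by $m$, converge to $\sigma$ and $\tau$.

For i.i.d.\ letters, Lemma~\ref{lem:LLN} gives $|Y-\gamma h|+r=o_\P(\sqrt m)$: let $m\to\infty$ using $\delta\sqrt m\to\infty$, and then let $k\to\infty$. Now fix $\eps>0$. There are $O(1/\eps)$ deterministic windows of at most $(1-\eps)m$ letters such that every interval of at most $(1-2\eps)m$ letters containing $j$ lies in one of them. The event that $u$ lies in a given window depends only on the letters of that window, and on this event so do $Y$ and $r$. By regularity, the estimate $|Y-\gamma h|+r=o_\P(\sqrt m)$ therefore holds for our word on the event that $u$ has at most $(1-2\eps)m$ letters.

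Since $\eps$ is arbitrary and $\tau-\sigma<1$, Lemma~\ref{lem:surgery}(ii) gives $D(s,\tau)=\gamma x$. Lemma~\ref{lem:surgery}(i) then gives \eqref{eq:claim}.

Finally take rationals $s<s'<s+1$, and let $y=\max\{\min_{[s,s']}\bb,\min_{[s',s+1]}\bb\}$. Almost surely $y<\min\{\bb_s,\bb_{s'}\}$. Choose positive rationals $x<\bb_s-y$ and $x'<\bb_{s'}-y$. The corresponding intervals $[\sigma,\tau]$ and $[\sigma',\tau']$ are disjoint modulo $1$. Two applications of \eqref{eq:claim} give
\[
D(s,s')=\gamma(x+x')+D(\tau,\tau'),\qquad0\le D(\tau,\tau')\le d_\bb(\tau,\tau')=d_\bb(s,s')-x-x' .
\]
Letting $x+x'$ increase to $d_\bb(s,s')$, we get $D(s,s')=\gamma d_\bb(s,s')$. Continuity extends this to all $s,s'$.
\end{proof}

\section{Computation of the time constant}\label{sec:const}

\begin{proposition}\label{prop:const}
For every $A\in(0,1/4)$ we have $\gamma(A)=\kappa(1-4A)$.
\end{proposition}

Throughout this section $A$ is fixed and we count type I triangulations with weight $t=t_\I(A)$ per inner vertex. Put $\beta=1+8A$ and $y_c=1/(4\beta)$, and write $P_r=P_r(\delta^2)$. Let $Z_p$ be the total weight of the triangulations of the $p$-gon. The solution of Tutte's equation (see \cite{Kri07,Bud}) can be written as
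\begin{equation}\label{eq:f}
f(y):=\sum_{p\ge1}Z_py^{p-1}=\frac12-\frac1{2\sqrt\beta}\Big(\eta+\frac{4A}{1+\eta}\Big),\qquad\eta=\sqrt{1-y/y_c}.
\end{equation}
Expanding at $\eta=0$ gives
\begin{equation}\label{eq:Zp}
Z_p\sim\frac{\delta^2}{16\sqrt\pi\,\beta^{3/2}}\;p^{-3/2}y_c^{-p}.
\end{equation}

\subsection{The mean distance between two boundary vertices}
Let
\[
F(y)=\sum_{p\ge2}y^p\sum_Mt^{|M|}\sum_{v\in\partial M}d_M(\text{root vertex},v),
\]
where $M$ ranges over the triangulations of the $p$-gon. The innermost sum is at most $p^2$, so $F$ is analytic for $|y|<y_c$.

\begin{lemma}\label{lem:F}
For $0<y<y_c$,
\[
F(y)=\frac{y^2\sqrt\beta}{2\eta^2}\bigg(2\eta+(\eta^2-2\eta+\delta^2)\sum_{r\ge1}\frac{(1-\eta)^{2r-2}}{P_rP_{r+1}}\bigg).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: removing one layer.}
Consider a triangulation $M$ whose boundary is divided into a \emph{base} with $\ell\ge0$ edges and a \emph{free arc} with $k\ge2$ edges, together with a marked vertex $v$ in the interior of the free arc. For $\ell=0$ the base is a single vertex. Give this object the weight $t^{|M|}y^k$. Let $G_j(\ell)$ be the total weight of those in which $v$ is at distance more than $j$ from the base. Then $F(y)=\sum_{j\ge0}G_j(0)$ and $G_0(\ell)=\sum_{k\ge2}(k-1)Z_{k+\ell}\,y^k$.

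Suppose that $v$ is not adjacent to the base. Among the inner faces with no vertex on the base, let $U$ be the component, for adjacency along edges, that contains the faces around $v$. Consider a simple curve which runs through the interior of $U$ apart from finitely many vertices, and which is closed or joins two points of $\partial M$. The base is connected and misses this curve. On the side away from the base no face touches the base, so that side lies in $U$. It follows that $U$ has a simple boundary, which meets $\partial M$ in a single sub-arc of the free arc.

The rest of $\partial U$ is a path with $\ell'\ge1$ edges, which we take as the base of $U$. Across each of its edges lies a triangle whose third vertex is on the old base. Hence the distance from $v$ to the old base in $M$ is one more than its distance to the new base in $U$.

These $\ell'$ triangles cut what remains of $M$ into $\ell'+1$ polygons with simple boundaries. Each of the $\ell'-1$ middle polygons is bounded by two sides of the triangles and $a\ge0$ edges of the old base. Each of the two end polygons is bounded by one side of a triangle, $a\ge0$ edges of the old base, and $b\ge1$ edges of the free arc. Conversely, filling these polygons with arbitrary triangulations, trivial ones included, gives a map with the same $U$. The $\ell'-1$ interior vertices of the new base are inner vertices of $M$. Define
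\[
H(s,y)=\sum_{a,b\ge0}Z_{a+b+2}\,s^ay^b=\frac{f(s)-f(y)}{s-y},\qquad\phi(s)=tH(s,0),\qquad I(s)=yH(s,y).
\]
We have shown that, for $j\ge1$,
\[
\sum_{\ell\ge0}G_j(\ell)s^\ell=I(s)^2\sum_{\ell'\ge1}\phi(s)^{\ell'-1}G_{j-1}(\ell').
\]
Put $\mathcal G(s)=\sum_{j,\ell\ge0}G_j(\ell)s^\ell$, which is finite for $0\le s,y<y_c$. Also put $g(s)=\sum_\ell G_0(\ell)s^\ell=y^2\,\partial_yI(s)$ and $J=I^2/\phi$. Summing over $j$ yields
\begin{equation}\label{eq:func}
\mathcal G(s)=g(s)+J(s)\big(\mathcal G(\phi(s))-F\big),\qquad F=\mathcal G(0).
\end{equation}

\emph{Step 2: a change of variable.}
Write $\omega=\sqrt{1-s/y_c}$ and $\omega'=1-4A/(1+\omega)$, so that $\omega'(1+\omega)=\omega+\delta^2$. From \eqref{eq:f},
\[
H(s,y)=\frac{2\sqrt\beta}{1+\eta}\,\frac{\eta+\omega'}{\eta+\omega}.
\]
Using $y=(1-\eta^2)/(4\beta)$ and $\partial_y=-(2\beta/\eta)\partial_\eta$, we deduce that
\[
\phi(s)=y_c(1-\omega'^2),\qquad J(s)=\frac{(1-\eta)^2}{1-\omega'^2}\Big(\frac{\eta+\omega'}{\eta+\omega}\Big)^2,\qquad g(s)=\frac{y^2\sqrt\beta}\eta\,\frac{\eta^2+2\eta\omega+\delta^2}{(\eta+\omega)^2}.
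\]
In particular $\phi$ acts on $\omega$ as the map $\omega\mapsto\omega'$.

\emph{Step 3: iteration.}
Let $s_0=0$ and $s_{r+1}=\phi(s_r)$. The corresponding values $\omega_r$ decrease from $1$ to $\delta$, so $s_r$ stays bounded away from $y_c$. Put $x_r=1+\omega_r$ and $z=(1-\eta)^2/(4A)$. Then $x_0=2$ and $x_{r+1}=2-4A/x_r$, whence $1-\omega_{r+1}^2=4Ax_{r+1}/x_r$. Therefore
\[
\Pi_r:=\prod_{j<r}J(s_j)=\frac{2z^r}{(1+\eta)^2}\,\frac{(\eta+\omega_r)^2}{x_r}.
\]
Take $y$ small enough that $z<1$. Then $\Pi_r\mathcal G(s_r)\to0$, and iterating \eqref{eq:func} gives
\[
F\sum_{r\ge0}\Pi_r=\sum_{r\ge0}\Pi_r\,g(s_r).
\]
Since $(\eta+\omega_r)^2/x_r=x_r-zx_{r+1}+2(z-1+\eta)$, the sum on the left telescopes:
\[
\sum_{r\ge0}z^r\frac{(\eta+\omega_r)^2}{x_r}=2+\frac{2(z-1+\eta)}{1-z}=\frac{2\eta}{1-z}.
\]
Hence
\[
F=\frac{y^2\sqrt\beta}{2\eta^2}\Big(2\eta+(\eta^2-2\eta+\delta^2)\,(1-z)\sum_{r\ge0}\frac{z^r}{x_r}\Big).
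\]

Finally, $P_r=((1+\delta)^r-(1-\delta)^r)/(2\delta)$ satisfies $P_{r+1}=2P_r-4AP_{r-1}$ and $P_{r+1}^2-P_rP_{r+2}=(4A)^r$. So $x_r=P_{r+2}/P_{r+1}$, and
\[
(1-z)\sum_{r\ge0}\frac{z^r}{x_r}=\sum_{r\ge0}z^r\Big(\frac{P_{r+1}}{P_{r+2}}-\frac{P_r}{P_{r+1}}\Big)=\sum_{r\ge0}\frac{(1-\eta)^{2r}}{P_{r+1}P_{r+2}} .
\]
This proves the lemma for small $y$. Both sides of the formula are analytic on $(0,y_c)$, so it holds on that whole interval.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:const}}
Let $\bar d_p$ be the mean distance from the root vertex to a uniform boundary vertex in a Boltzmann triangulation of the $p$-gon with weight $t_\I(A)$. By Section~\ref{sub:cores}, it is also the mean distance for type III with weight $t_\III(A)$.

By Theorem~\ref{thm:PS}, the latter model is coded by uniform steps and i.i.d.\ trees of law $\Q_A$, reweighted by $(2\Sigma_m+p-2)^{-1}$. By Jensen's inequality and \eqref{eq:moments}, the density of this reweighting is at most $(2\E\Sigma_m+p-2)/(p-2)\le C_A$. So these words are $A$-regular and Proposition~\ref{prop:tree} applies.

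The $k$-th boundary vertex is $\sv_j$ for some $j=2k+O(\max|S|+1)$. Also, boundary distances divided by $\sqrt m$ are bounded in $L^2$, by \eqref{eq:up} and because $\E\max_j\|T_j\|^2\le C_Am$. Therefore
\[
\bar d_p/\sqrt p\longrightarrow\gamma(A)\sqrt2\,\sqrt{\pi/8}=\gamma(A)\sqrt\pi/2 .
\]
Since $F(y)=\sum_pp\,\bar d_p\,Z_p\,y^p$, it follows from \eqref{eq:Zp} that
\[
\lim_{y\uparrow y_c}\eta^2F(y)=\frac{\gamma(A)\,\delta^2}{32\,\beta^{3/2}} .
\]
By Lemma~\ref{lem:F}, the same limit equals $\frac12y_c^2\sqrt\beta\,\delta^2\kappa(\delta^2)=\kappa(\delta^2)\,\delta^2/(32\beta^{3/2})$.\qed

\section{Reduction of types I and II to type III}\label{sec:core}

In this section $i\in\{\I,\II\}$. We deduce Theorem~\ref{thm:main} for type $i$ from Theorem~\ref{thm:III} below, whose proof does not use this section.

\subsection{The diameter of a piece}
For type II, a bound of the following kind appears in \cite[Section~7.2]{AHS}, and we borrow its branching argument.

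\begin{lemma}\label{lem:diam}
A critical Boltzmann triangulation $Q$ of the $2$-gon satisfies $\P(\diam Q\ge x)\le Cx^{-5}$.
\end{lemma}
\begin{proof}
First let $S$ be a critical Boltzmann simple triangulation of the $3$-gon. By Theorem~\ref{thm:PS}, it is coded by a word $(T_1,-1,T_2,-1,T_3,-1)$ whose trees have bounded density with respect to $\Q_{1/4}$. By Lemma~\ref{lem:upper}, $\diam S\le C(1+\max_j\|T_j\|)$.

Given $k\ge2$, choose $A$ with $\delta=k^{-1/4}$. Then $t_\III(A)/\rho_\III=(1-\delta^2)(1+\delta^2/3)^3\ge1-1/k$. So $\Q_{1/4}\le4\Q_A$ on trees of size at most $k$. By \eqref{eq:fixedp} and Lemma~\ref{lem:tail}, with $k=x^{3.8}$ and $x$ large,
\begin{equation}\label{eq:diamS}
\P(\diam S\ge x)\le Ck^{-3/2}+Ce^{-cxk^{-1/4}}\le Cx^{-5.7}.
\end{equation}

Now take a nontrivial critical Boltzmann triangulation of perimeter $1$ or $2$, and remove the triangle on its root edge. What is left is either one or two triangulations of perimeter at most $2$, or one triangulation of perimeter $3$. In the last case, decompose it further into its simple core and its pieces. Call the removed triangle, together with the core if there is one, the \emph{skeleton}. Call the nontrivial triangulations of perimeter at most $2$ so obtained the \emph{children}. Given the skeleton and their positions, the children are independent critical Boltzmann triangulations conditioned to be nontrivial.

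Iterating gives a Galton--Watson tree with at most two types. Its nodes remove distinct triangles, so by \eqref{eq:fixedp} its total progeny has finite mean from each type. Hence its mean matrix has spectral radius less than $1$, and its height $\mathcal H$ has an exponential tail.

A skeleton contains the boundary vertices of its node and of all the children. So $\diam Q\le2(\mathcal H+1)\mathcal D$, where $\mathcal D$ is the largest diameter of a skeleton. Summing \eqref{eq:diamS} over the nodes gives $\P(\mathcal D\ge x)\le Cx^{-5.7}$. We conclude by distinguishing whether $\mathcal H\le\log^2x$.
\end{proof}

\subsection{Comparison of a triangulation with its core}
Let $M$ be uniform in $\Delta_i(p,n)$, with core $S$ and pieces $M_e$. Put $\ell=\max\{n^{1/4},p^{1/2}\}$. In both cases of Theorem~\ref{thm:main}, distances are divided by a number of order $\ell$.

\begin{proposition}\label{prop:core}
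Suppose that $p\to\infty$, with $n$ arbitrary. Then $\max_e|M_e|\le(n+p)^{9/10}$ with probability tending to $1$. Moreover,
\[
\max_e\diam M_e=o_\P(\ell),\qquad|S|=\nu+o_\P(n+p).
\]
\end{proposition}
\begin{proof}
We may assume that $n\ge1$. Fix a piece $Q$ with $|Q|=j$. Collapsing an occurrence of $Q$ maps the pairs $(M,e)$ with $M_e=Q$ injectively to elements of $\Delta_i(p,n-j)$ with a marked core edge. Hence
\begin{equation}\label{eq:first}
\E\,\#\{e:M_e=Q\}\le\big(3(n-j)+2p\big)\,\rho_i^{\,j}\,\frac{Z_{p,n-j}}{Z_{p,n}}.
\end{equation}
If $n>p^2$, then \eqref{eq:fixedp} and Lemma~\ref{lem:count}(ii) show that the mean number of pieces with $j>n/2$ is $O(1/p)$. In all other cases Lemma~\ref{lem:count}(i) bounds \eqref{eq:first} by $C(n+p)\rho_i^{\,j}$. So, up to an error $O(1/p)$, the probability that some piece lies in a given class is at most $C(n+p)$ times the critical Boltzmann probability of that class.

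For size larger than $b:=(n+p)^{9/10}$, this bound is $C(n+p)b^{-3/2}\to0$. For diameter larger than $\eps\ell$, it is $C(n+p)(\eps\ell)^{-5}\to0$, by Lemma~\ref{lem:diam} and because $n+p\le2\ell^4$.

To locate $|S|$, consider the Boltzmann law with $A=A_p(n)=\nu/(4\nu+2p)$. By \eqref{eq:mean}, a piece has mean size $\bar\mu=(n-\nu)/(3\nu+2p)$. Its size truncated at $b$ has mean $\bar\mu+O(b^{-1/2})$ and variance $O(b^{1/2})$. Condition on $S$ and apply Bernstein's inequality. For large $p$, the event that
\[
|S|\le n,\qquad\max_e|M_e|\le b,\qquad\Big|\sum_e|M_e|-(3|S|+2p)\bar\mu\Big|>\eps(n+p)
\]
has probability at most $2\exp(-c_\eps(n+p)^{1/10})$. By Lemma~\ref{lem:count}(iii), its probability still tends to $0$ after conditioning on $|M|=n$. Thus $n-|S|=(3|S|+2p)\bar\mu+o_\P(n+p)$ under the uniform law. Subtracting the identity $n-\nu=(3\nu+2p)\bar\mu$ gives the result.
\end{proof}

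\begin{proof}[Proof of Theorem~\ref{thm:main} for types I and II, given Theorem~\ref{thm:III}]
By passing to subsequences, we may assume that $p\to\infty$ or that $p$ is constant.

\emph{The case $p\to\infty$.} Given its size, $S$ is uniform. By Proposition~\ref{prop:core}, $|S|/\nu\to1$ in probability in case (a). In case (b), $p^2/|S|\to\infty$ and $p/(p+2|S|)-p/(p+2\nu)\to0$ in probability. So Theorem~\ref{thm:III} and the continuity of $\kappa$ give the desired limit for $S$, with the scaling stated for $M$. The core is isometrically embedded in $M$, has the same boundary vertices, and is within Hausdorff distance $o_\P(\ell)$ of $M$. It remains to compare the measures.

Mark an independent uniform inner face of $S$, so that edges of $S$ are assigned to vertices as in Section~\ref{sec:bij}. Move the inner vertices of each $M_e$ to the vertex assigned to $e$. This displaces them by $o_\P(\ell)$.

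Given $S$ and the multiset of pieces, the pieces are distributed over the edges by a uniform permutation. So the number of vertices moved into a given set $W$ has conditional mean $(n-|S|)\mu^{\mathrm e}_S(W)$. Its conditional variance is at most $\sum_e|M_e|^2$, which is $o_\P((n+p)^2)$.

By tightness, for each $\eps>0$ the vertices of $S$ can be partitioned into $O_\P(1)$ sets of diameter at most $\eps\ell$. Chebyshev's inequality for these sets shows that, after rescaling, $\mu_M$ is within Prokhorov distance $o_\P(1)$ of a convex combination of $\mu_S$ and $\mu^{\mathrm e}_S$. These two measures are close to each other by Theorem~\ref{thm:III}.

\emph{The case of constant $p$.} For each $p$, including $p\le2$, let $e_p$ be the limit superior as $n\to\infty$ of the distance $\dist$ between the laws of $(3/(4\nu))^{1/4}\cdot M$ and $\BD_0$. The first case and a diagonal argument show that $e_p\to0$ as $p\to\infty$.

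Remove the triangle on the root edge of $M$. By \eqref{eq:fixedp}, with probability tending to some $\theta_p>0$, this leaves a uniform element of $\Delta_i(p+1,n-1)$. Otherwise it leaves two triangulations of perimeter at most $p$, which are uniform given their perimeters and sizes. By \eqref{eq:fixedp} again, the smaller one has size $O_\P(1)$. In either case the large remaining triangulation has a boundary of bounded length, so its distances differ from those of $M$ by a bounded amount. By convexity of $\dist$,
\[
e_p\le\theta_p\,e_{p+1}+(1-\theta_p)\sup_{p'}e_{p'}.
\]
If the supremum were positive, this inequality would fail at the largest $p$ attaining it. So $e_p=0$ for all $p$.
\end{proof}

\section{Convergence of type III triangulations}\label{sec:III}

\begin{theorem}\label{thm:III}
Theorem~\ref{thm:main} holds for type III. Moreover, in the rescaled space, the Prokhorov distance between $\mu$ and $\mu^{\mathrm e}$ tends to $0$ in probability.
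\end{theorem}

We code the triangulation by a word \eqref{eq:word}. In case (a) the last assertion is immediate, since $\mu$ and $\mu^{\mathrm e}$ are at total variation distance $O(p/n)$. In that case we work with $\Q=\Q_{1/4}$. By \eqref{eq:size} and Stirling's formula,
\begin{equation}\label{eq:giant}
\Q(\Sigma_m=n)\sim m\,(24\pi n^3)^{-1/2}\qquad\text{if }m^2=o(n).
\end{equation}
In particular $\Q(\Sigma_j>y)\le Cj/\sqrt y$ for all $j$ and $y$, by truncation and Markov's inequality.

\subsection{Short boundaries}
Suppose that $m^2=o(n)$. For $p=3$ the root vertex is, given the unrooted map, an endpoint of a uniform edge. So it is within distance $1$ of a sample from $\mu^{\mathrm e}$, and (F1) gives convergence to $\BD_0$.

For general $p$, choose $k_n$ with $m^2\ll k_n\ll n$. Fix an index $j$ and a configuration of the $m-1$ trees other than $T_j$, with total size $k\le k_n$. Conditioning on $\Sigma_m=n$ multiplies the $\Q$-probability of this configuration by
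\[
\frac{\Q(\Sigma_1=n-k)}{\Q(\Sigma_m=n)}=\frac{1+o(1)}m,
\]
uniformly in $k$, by \eqref{eq:giant}. Also $\Q(\Sigma_{m-1}\le k_n)\to1$. So, up to $o(1)$ in total variation, the trees are sampled as follows. An index $j$ is chosen uniformly, the other trees are i.i.d.\ with law $\Q$, and $T_j$ is uniform among the trees with the remaining size.

The word $u$ complementary to $T_j$ contains $o_\P(n)$ vertices, including the whole boundary. By Lemma~\ref{lem:tail}, its labels oscillate by $O_\P(\sqrt m)=o_\P(n^{1/4})$. Apply Corollary~\ref{cor:swap} with $\tilde u=(-1,-1,-1)$. To state the outcome, let $\mathcal N_k=(3/(4k))^{1/4}\cdot M(T,-1,-1,-1)$ with $T$ uniform of size $k$, and define $\mathcal N_k$ arbitrarily for $k\le0$. Then the law of $(3/(4n))^{1/4}\cdot M$ is within $o(1)$ of the law of $\mathcal N_{n-\Sigma_{m-1}}$, where $\Sigma_{m-1}$ is sampled independently under $\Q$.

Taking $m=3$ shows that $\mathcal N_{n-\Sigma_2}\to\BD_0$ as $n\to\infty$. In general $\Sigma_{m-1}$ is the sum of $\Sigma_2$ and an independent variable which is $o_\P(n)$. Conditioning on that variable gives $\mathcal N_{n-\Sigma_{m-1}}\to\BD_0$. This proves (a) for $L=0$.

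\subsection{Boundaries of critical length}
Suppose that $3n/p^2\to a=L^{-2}\in(0,\infty)$. Let $\mathcal L_{p,n}$ be the law of $\sqrt{3/(2p)}\cdot M$. We claim that
\begin{equation}\label{eq:equi}
\lim_{\theta\to0}\ \limsup_{p\to\infty}\ \max_{n':\,3n'/p^2\in[a,a+\theta]}\dist(\mathcal L_{p,n},\mathcal L_{p,n'})=0 .
\end{equation}

Gnedenko's local limit theorem \cite[\S50]{GK} gives $m^2\Q(\Sigma_m=k)-\varphi(k/m^2)\to0$ uniformly in $k\in\Z$, where
\[
\varphi(x)=(24\pi x^3)^{-1/2}e^{-1/(24x)}\mathbf 1_{x>0}.
\]
This function is bounded and uniformly continuous on $\R$.

Fix $\eps\in(0,1/2)$ and put $j=\lfloor\eps m\rfloor$. Given $\Sigma_m=n$, the trees $T_{j+1},\dots,T_m$ have density $\Q(\Sigma_j=n-k)/\Q(\Sigma_m=n)$ with respect to $\Q$, where $k$ is their total size. By the local limit theorem, the densities for $n$ and $n'$ are uniformly close when $p\to\infty$ and then $\theta\to0$. We may therefore couple the two words so that they have the same steps and, with probability tending to $1$ in this limit, the same last $m-j$ trees.

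In each word the first $j$ letters have density at most $C_a$ with respect to $\Q$, uniformly in $\eps$ and in $\theta\le1$. By Lemma~\ref{lem:tail} and Kolmogorov's inequality, with probability at least $1-C_a\sqrt\eps$ both words satisfy
\[
\Sigma_j\le\eps m^2,\qquad\max_{l\le j}\|T_l\|\le\eps^{1/4}\sqrt m,\qquad\max_{l\le j}|S_l|\le\eps^{1/4}\sqrt m .
\]
Apply Corollary~\ref{cor:swap}, with $u$ and $\tilde u$ formed by the first $j$ letters. The correspondence pairs the boundary vertices of equal rank, and the common vertices carry all but $C_a\eps+o(1)$ of each measure. So the rescaled maps are at GHPU distance at most $C_a\eps^{1/4}+o(1)$. Letting $\eps\to0$ proves \eqref{eq:equi}.

Now condition the critical Boltzmann triangulation on $3|M|/p^2\in[a,a+\theta]$. Its rescaled law is a mixture of the laws $\mathcal L_{p,n'}$ in \eqref{eq:equi}. By (F2), it converges to a mixture of the laws of $x^{1/4}\cdot\BD_{x^{-1/2}}$ over $x\in[a,a+\theta]$. By (F3), this mixture tends to the law of $a^{1/4}\cdot\BD_L$ as $\theta\to0$. Hence $\mathcal L_{p,n}$ converges to that law. Since $a^{-1/4}\sqrt{3/(2p)}\sim(3/(4n))^{1/4}$, this proves (a) for $L>0$.

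\subsection{Long boundaries}
Suppose that $p^2/n\to\infty$, so that $p\to\infty$. By passing to a subsequence, we may assume that $p/(p+2n)\to x\in[0,1]$. With $A$ as in Lemma~\ref{lem:reg}, the words are $A$-regular and $\delta^2\to x$. By Proposition~\ref{prop:const}, $\gamma(A)\to\kappa(x)$. So Proposition~\ref{prop:tree} applies with $\gamma=\kappa(x)$. By Lemma~\ref{lem:upper}, every vertex of $T_{j+1}$ is within distance $o_\P(\sqrt m)$ of $\sv_j$, uniformly in $j$.

By \eqref{eq:moments}, a tree has mean size $\bar n/m$ under $\Q_A$, and
\[
m\operatorname{Var}|T|\le\frac{(4\bar n+m)^2}{\delta^2m}=o\big((n+m)^2\big).
\]
Kolmogorov's inequality and regularity, applied to each half of the word, give
\[
\max_{j\le m}|\Sigma_j-jn/m|=o_\P(n+m).
\]
The first $j$ letters account for $(j-S_j)/2$ boundary edges, $\Sigma_j+(j-S_j)/2$ vertices and $3\Sigma_j+j$ edges. Each of these is a proportion $j/m+o_\P(1)$ of the corresponding total, uniformly in $j$.

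List the boundary vertices, the vertices and the edges in the order of the word. In each list, the element of relative rank $s\in[0,1]$ is then within distance $o_\P(\sqrt m)$ of $\sv_{\lfloor ms\rfloor}$, uniformly in $s$. In particular $\mu$ and $\mu^{\mathrm e}$ are asymptotically equal.

Realize the convergence in Proposition~\ref{prop:tree} almost surely. Pair the class of $s$ in the tree coded by $\bb$ with the vertex of relative rank $s$ and with the boundary point at time $s$. This correspondence has vanishing distortion, pairs the curves and couples the measures. So $m^{-1/2}\cdot M\to\kappa(x)\cdot\CRT$. Since $m\sim2p$, this proves (b) and completes the proofs of Theorems~\ref{thm:III} and~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:bol}]
By \eqref{eq:stirling}, the probability of $n$ inner vertices is proportional, up to polynomial factors, to $\exp(\Psi_p(n)+n\log(t_i(A)/\rho_i))$. The exponent is $p$ times a strictly concave function of $n/p$, which is maximal where $A_p(n)=A$. Hence $p/(p+2\nu)=1-4A_p(n)$ tends to $1-4A$ in probability. Now condition on $n$ and apply Theorem~\ref{thm:main}(b).
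\end{proof}

\end{document}
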